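\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}[1]{\mathfrak{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\rk}{rk}
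\allowdisplaybreaks

\begin{document}

\title[Limits for all torus links]{Large colour limits for all torus links and orbifolds of logarithmic vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the suitably normalized coloured invariants of every torus link, for every simple Lie algebra and every ray of colours, converge along arithmetic progressions. In the simply-laced types we determine all of the limits. For $T(c,cp)$ they are characters of orbifolds built from the $(1,p)$ triplet VOA of a Levi subalgebra. When $c$ exceeds the Coxeter number, every non-zero colour gives the triplet itself.
\end{abstract}

\maketitle

\section{Introduction}

Characters of vertex operator algebras (VOAs) often occur as large colour limits of quantum invariants. For logarithmic VOAs, the first example is the link $T(2,2p)$, whose $\la{sl}_2$ tail is essentially the $(1,p)$ singlet character \cite{Haj}, \cite{BriMil}; see \cite{Yua} for $\la{sl}_3$. Kanade \cite{Kan-links} coloured the links $T(c,cp)$ with the $\la{sl}_r$ modules $L(n\Lambda_1)$. He obtained the $\la{sl}_c$ singlet when $c\leq r$ and the $\la{sl}_r$ triplet when $c=r+1$. His proof uses identities for Kostka numbers that are special to these colours and these values of $c$.

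Several neighbouring cases have been studied. For $\la{sl}_2$, Hikami and Sugimoto \cite{HikSug} treated the torus links with two and three components. For torus knots, Garoufalidis and Vuong \cite{GarVuo} proved stability in rank $2$. Kanade \cite{Kan-knots} found principal $\sW$ algebras from the $\la{sl}_r$ colours $n\Lambda_1$ when both parameters of the knot are at least $r$, leaving the other knots to a conjecture. He later extended this to all colours in the simply-laced types, with both parameters at least the Coxeter number, conditionally on a conjecture about weight multiplicities \cite{Kan-mult}.

Here we allow any simple Lie algebra $\la{g}$, any torus link $T(a,b)$ with $1\leq a\leq b$, and any colours $n\lambda_1,\dots,n\lambda_c$ on its $c=\gcd(a,b)$ components. Let $h$ be the Coxeter number. In outline, the theorems of Section \ref{sec:main} say the following.
\begin{enumerate}
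\item After division by a power of $q$ and a power of $n$, the invariants converge along every residue class of a suitable modulus. The limit along the zero class is non-zero (Theorem \ref{thm:exist}).
\item For simply-laced $\la{g}$, and for all $\la{g}$ if $a\mid b$, one formula gives all of these limits. For $T(c,cp)$ and simply-laced $\la{g}$, they are characters of an orbifold $(W(p)\otimes\CC[N])^H$ and its modules. Here $W(p)$ is the triplet VOA of a Levi subalgebra, $H$ is a reductive group and $N$ is an $H$-module (Theorem \ref{thm:formula}).
\item If $\la{g}$ is simply-laced, $a>h$, and all components have the same colour $n\lambda\neq0$, then the limit depends on the colour and on $c$ only through the class of $nc\lambda$ modulo the root lattice. For $T(c,cp)$ it is a triplet character (Theorem \ref{thm:universal}). The triplet theorem of \cite{Kan-links} is the case $\la{g}=\la{sl}_r$, $\lambda=\Lambda_1$, $c=h+1$.
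\item For the $\la{sl}_r$ colours $n\Lambda_1$, the remaining torus links also have explicit limits (Theorem \ref{thm:sym}).
\item Dividing instead by the trailing monomial, as in \cite{Kan-mult}, gives a limit along the zero class, but can fail to do so along other classes (Theorem \ref{thm:counter}).
\end{enumerate}

Our proofs replace tableaux by invariant theory, and several of the ideas have precedents. The interpretation of Adams coefficients as branching multiplicities goes back to Littlewood \cite{Lit} in type $\mathrm{A}$; for other types see \cite{Lec} and \cite{Rai}. The passage to a Levi subalgebra is an equivariant form of the reduction rules of \cite{Rot}. That generic stabilizers govern asymptotic multiplicities is a principle of Howe \cite{How} and Brion--Dixmier \cite{BriDix}; see also Paradan \cite{Par} for bounded multiplicities. The threshold $a>h$ comes from Kostant's cyclic element \cite{Kos}.

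Some questions remain. For certain non-simply-laced cases with $a\nmid b$ we prove existence but give no formula. For $1<a/c<h$ we do not in general identify the limiting series with VOA characters, nor do we prove that they are non-zero in every residue class. We also consider only the leading order in $n$, so the $(p,p')$ logarithmic characters found at lower order in \cite{HikSug} do not appear.

\section{Adams operations and coloured invariants}

\subsection{Lie algebras}
Let $\la{g}$ be a complex semisimple Lie algebra. Let $G$ be its simply connected group, $T$ a maximal torus and $Z$ the centre of $G$. We write $\Phi$, $W$, $Q$, $P$, $P^+$ and $\delta$ for the roots, Weyl group, root lattice, weight lattice, dominant weights and Weyl vector. The irreducible module with highest weight $\nu$ is $L(\nu)$.

In the main theorems $\la{g}$ is simple, and its short roots have squared length $2$. The only other algebras we need are derived algebras $\la{s}$ of standard Levi subalgebras of $\la{g}$. These carry the restricted form, and objects attached to them are marked with $\la{s}$.

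\subsection{Torus links}
Fix coprime integers $1\leq p'\leq p$ and an integer $c\geq1$. Put $a=cp'$ and $b=cp$. Fix $\lambda_1,\dots,\lambda_c\in P^+$ with sum $\bar\lambda$, and let
\[
V_n=L(n\lambda_1)\otimes\cdots\otimes L(n\lambda_c).
\]
The Adams operation $\psi\colon\bx^\mu\mapsto\bx^{p'\mu}$ defines integers $m_n(\nu)$ by
\[
\psi(\ch V_n)=\sum_{\nu\in P^+}m_n(\nu)\ch L(\nu).
\]
Let $\sigma$ be the cyclic shift of $V_n^{\otimes p'}$. Since $\tr(\sigma g\,|\,V_n^{\otimes p'})=\tr(g^{p'}\,|\,V_n)$ for $g\in G$,
\begin{equation}\label{eqn:trace}
m_n(\nu)=\tr\bigl(\sigma\,\big|\,\Hom_G(L(\nu),V_n^{\otimes p'})\bigr).
\end{equation}

The link $T(a,b)$ consists of $c$ parallel copies of the knot $T(p',p)$ with framing $pp'$. Its framed, un-normalized invariant with colours $L(n\lambda_i)$ is therefore that of the knot coloured with $V_n$. By the Rosso--Jones formula \cite{RosJon}, \cite{Mor}, it equals
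\[
J(n)=\sum_{\nu\in P^+}m_n(\nu)\,q^{\frac{p}{2p'}(\nu,\nu+2\delta)}\qdim L(\nu),
\]
where $\qdim$ is the specialization $\bx^\mu\mapsto q^{(\mu,\delta)}$. This agrees with the invariant of \cite{Kan-links} up to a power of $q$. We write $\widehat J(n)$ for $J(n)$ divided by its trailing (lowest) monomial, coefficient included. All limits are taken coefficientwise.

Put
\begin{gather*}
E(\nu)=\frac{p}{2p'}\|\nu\|^2+\Bigl(\frac{p}{p'}-1\Bigr)(\nu,\delta),\qquad
\Delta=\prod_{\alpha\in\Phi^+}(1-q^{(\delta,\alpha)}),\\
t(\nu)=q^{E(\nu)}\prod_{\alpha\in\Phi^+}(1-q^{(\nu+\delta,\alpha)}).
\end{gather*}
The product formula for $\qdim$ gives
\begin{equation}\label{eqn:Jm}
\Delta\, J(n)=\sum_{\nu\in P^+}m_n(\nu)\,t(\nu).
\end{equation}
For $\nu\in P^+$, the trailing monomial of $t(\nu)$ is $q^{E(\nu)}$, and $E(\nu)>0$ unless $\nu=0$. By the Weyl denominator formula, for all $\nu\in P$,
\begin{equation}\label{eqn:tsum}
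t(\nu)=q^{-\frac{(p-p')^2}{2pp'}\|\delta\|^2}\sum_{w\in W}\sgn(w)\,q^{\frac{1}{2pp'}\|p(\nu+\delta)-p'w\delta\|^2}.
\end{equation}
Thus $t(\nu)$ is $W$-alternating in $\nu+\delta$, and only finitely many $t(\nu)$ have a term below any given exponent.

\subsection{Branching multiplicities}
Let $\xi=\delta/p'$, and let
\[
\Phi(p')=\{\alpha\in\Phi\mid\langle\xi,\alpha^\vee\rangle\in\ZZ\}
\]
be its integral root system, with positive roots $\Phi(p')^+=\Phi(p')\cap\Phi^+$. The Weyl group of $\Phi(p')$ is $W(p')=\{w\in W\mid w\xi-\xi\in Q\}$; see \cite[Ch.\ 1]{Jan1}. Define
\[
D=\{\mu\in P\mid(\xi+\mu,\alpha)>0\text{ for all }\alpha\in\Phi(p')^+\}.
\]
Let $\Alt(y)$ and $\Alt'(y)$ be the sums of $\sgn(w)\bx^{wy}$ over $W$ and $W(p')$, respectively. There are unique integers $k_n(\mu)$, vanishing unless $\mu\in n\bar\lambda+Q$, such that
\begin{equation}\label{eqn:kdef}
\ch V_n\cdot\Alt'(\xi)=\sum_{\mu\in D}k_n(\mu)\Alt'(\xi+\mu).
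\end{equation}
Applying $\psi$ and antisymmetrizing over $W$ gives
\[
\psi(\ch V_n)\Alt(\delta)=\sum_{\mu\in D}k_n(\mu)\Alt(\delta+p'\mu).
\]
Each $\delta+p'\mu$ here is regular, since a root orthogonal to it would lie in $\Phi(p')$. By the description of $W(p')$, distinct $\mu\in D$ in one coset of $Q$ give distinct $W$-orbits. Hence
\begin{equation}\label{eqn:mk}
m_n(\nu)=\sgn(w)k_n(\mu)\quad\text{if }\nu+\delta=w(\delta+p'\mu),\ \mu\in D\cap(n\bar\lambda+Q),
\end{equation}
and $m_n(\nu)=0$ if there are no such $w,\mu$. In particular,
\begin{equation}\label{eqn:Jk}
\Delta\,J(n)=\sum_{\mu\in D}k_n(\mu)\,t(p'\mu).
\end{equation}

The explicit formulas will use the condition
\begin{equation}\label{eqn:closed}
\Phi(p')\text{ is a closed subsystem of }\Phi.\tag{$*$}
\end{equation}
It holds when $p'$ is coprime to the lacing number, since then $\Phi(p')$ is defined by $p'\mid(\delta,\alpha)$. So it \emph{always holds if $\la{g}$ is simply-laced or $p'=1$}. It also holds for $p'\geq h$, when $\Phi(p')$ is empty, and it passes to standard Levi subalgebras.

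Under \eqref{eqn:closed}, let $M\supseteq T$ be the connected reductive subgroup with roots $\Phi(p')$, Lie algebra $\la{m}$ and Weyl vector $\delta_M$. For $\mu\in D$, let $F_\mu$ be the finite-dimensional irreducible $\la{m}$-module of highest weight $\xi+\mu-\delta_M$. The weights of $U_\mu=F_\mu\otimes F_0^*$ lie in $\mu+Q$, so $U_\mu$ is an $M$-module. Weyl's formulas and \eqref{eqn:kdef} give
\begin{equation}\label{eqn:branch}
k_n(\mu)=\dim\Hom_M(U_\mu,V_n),\qquad
\frac{\dim U_\mu}{\dim U_0}=\prod_{\alpha\in\Phi(p')^+}\frac{(\delta+p'\mu,\alpha)}{(\delta,\alpha)}.
\end{equation}
For $p'=1$ we have $M=G$, $D=P^+$ and $U_\mu=L(\mu)$.

As an example, take $\la{g}=\la{sl}_r$ with $p'\leq r$ and all $\lambda_i=\Lambda_1$. Represent $\mu\in nc\Lambda_1+Q$ by an integer vector with sum $nc$, and put $\mu^{(j)}=(\mu_j,\mu_{j+p'},\dots)$. Then $\mu\in D$ iff every $\mu^{(j)}$ is weakly decreasing. The group $M$ has one block for each residue class of indices, and $\dim F_0=1$. If the entries of $\mu\in D$ are non-negative, the Cauchy identity gives
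\begin{equation}\label{eqn:cauchy}
k_n(\mu)=\text{coefficient of }(x_1\cdots x_c)^n\text{ in }\prod_{j=1}^{p'}s_{\mu^{(j)}}(x_1,\dots,x_c).
\end{equation}

\section{Logarithmic VOAs and \texorpdfstring{$\sW$}{W} algebras}\label{sec:voa}

For $\gamma\in P$, define
\begin{equation}\label{eqn:Theta}
\Theta_\gamma=\sum_{\mu\in D\cap(\gamma+Q)}\Biggl(\,\prod_{\alpha\in\Phi(p')^+}\frac{(\delta+p'\mu,\alpha)}{(\delta,\alpha)}\Biggr)t(p'\mu).
\end{equation}
For simply-laced $\la{g}$, which we assume in the rest of this section, these series include two known families. We write $\overline{\ch}$ for the trace of $q^{L_0}$.

\subsection{Triplet and singlet}
Let $p'=1$ and $p\geq2$. The group $G$ acts by automorphisms on the triplet VOA $W(p)_Q$ of \cite{FeiTip}. It acts compatibly on the modules $W(p,\sqrt p\gamma)_Q$, $\gamma\in P/Q$, where $\gamma=0$ gives the VOA. We have
\begin{equation}\label{eqn:triplet}
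W(p,\sqrt p\gamma)_Q=\bigoplus_{\nu\in P^+\cap(\gamma+Q)}L(\nu)\otimes\mathcal{T}_\nu,\qquad
\overline{\ch}\,\mathcal{T}_\nu=\frac{t(\nu)}{(q)_\infty^{\rk\la{g}}}.
\end{equation}
Sugimoto \cite{Sug} proved these statements for $p\geq h-1$. For smaller $p$ we use the same character formula, as \cite{Kan-links} does, and $\overline{\ch}$ then means the series prescribed by \eqref{eqn:triplet}. Our $q$-series identities do not depend on this interpretation.

By Weyl's dimension formula,
\begin{equation}\label{eqn:Thetatriplet}
\Theta_\gamma=(q)_\infty^{\rk\la{g}}\;\overline{\ch}\,W(p,\sqrt p\gamma)_Q.
\end{equation}
The singlet VOA $W^0(p)_Q$ is the $T$-fixed subalgebra of $W(p)_Q$. We put $\mathbf{W}_{\la{g}}=\bigoplus_{\gamma\in P/Q}W(p,\sqrt p\gamma)_Q$. For semisimple algebras we take tensor products over the simple factors.

\subsection{Principal \texorpdfstring{$\sW$}{W} algebras}
Let $p'\geq h$, so that $\Theta_\gamma=\sum_{\mu\in\gamma+Q}t(p'\mu)$. Compare \eqref{eqn:tsum} with the character formula of Frenkel--Kac--Wakimoto and Arakawa, as recalled in \cite[Sec.\ 3]{Kan-mult}. This shows that $\Theta_0/(q)_\infty^{\rk\la{g}}$ is the normalized character of the simple principal $\sW$ algebra $\sW_{\la{g}}(p',p)$. Up to a sign and a power of $q$, the other $\Theta_\gamma$ give characters of irreducible modules in the same way.

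\section{Main theorems on multiplicities}

By the Borel--Weil theorem, $V_n=H^0(X,\cL^n)$, where $X$ is the product of the partial flag varieties attached to $\lambda_1,\dots,\lambda_c$ and $\cL$ is ample. Thus $R=\bigoplus_{n\geq0}V_n$ is a finitely generated graded domain. Likewise $V_n^{\otimes p'}=H^0(X^{p'},\cL^n)$, where we keep the name $\cL$ for the product bundle.

Call the colours \emph{balanced} if $(V_n^{\otimes p'})^G\neq0$ for some $n>0$.

\subsection{Reduction to a Levi subalgebra}
For a dominant rational weight $\beta$, let $G_\beta$ be the Levi subgroup whose roots are those orthogonal to $\beta$, and let $\la{s}$ be its derived Lie algebra. We regard weights of $\la{s}$ as vectors in the span of its roots. We put $m_n^{\la{s}}(\mu)=0$ if $\mu$ is not a dominant weight of $\la{s}$.

\begin{prop}\label{prop:levi}
There are a dominant rational weight $\beta$ and balanced colours $\kappa_1,\dots,\kappa_c$ for $\la{s}$ such that, for $n\geq1$:
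\begin{enumerate}[(i)]
\item $m_n(nβ+\mu)=0$ if $n\beta+\mu\in P^+$ and $(\mu,\beta)<0$;
\item $m_n(n\beta+\mu)=m_n^{\la{s}}(\mu)$ if $n\beta+\mu\in P^+$ and $(\mu,\beta)=0$;
\item $n\beta+\mu\in P$ if $m_n^{\la{s}}(\mu)\neq0$.
\end{enumerate}
Properties (i)--(iii) imply that, for every $B$ and all sufficiently large $n$,
\begin{equation}\label{eqn:levi}
q^{-E(n\beta)}\Delta\,J(n)-\Delta_{\la{s}}\,J_{\la{s}}(n)\quad\text{has no term of exponent}\leq B.
\end{equation}
\end{prop}

\begin{proof}
For balanced colours take $\beta=0$. Otherwise $X^{p'}$ has no semistable point, and we use the open stratum of its Kirwan--Ness stratification \cite[Secs.\ 12, 13]{Kir}. This provides a dominant rational $\beta\neq0$, a one-parameter subgroup $\tau$ positively proportional to $\beta$, and a component $X_0$ of the fixed locus of $\tau$, with the following properties. Let
\[
Y=\{x\in X^{p'}\mid\lim_{z\to\infty}\tau(z)x\in X_0\},
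\]
and let $\cP$ be the parabolic subgroup with roots $\{\alpha\mid(\alpha,\beta)\leq0\}$. Then $G\times_{\cP}Y\to X^{p'}$ is birational, and for some $n>0$ the space $H^0(X_0,\cL^n)$ contains the one-dimensional $G_\beta$-module of weight $n\beta$.

Given $\beta$, the component $X_0$ is canonically attached to the linearized action, so it is stable under $\sigma$. It is a product of flag varieties of $G_\beta$. Hence
\[
H^0(X_0,\cL^n)=\bigl(L_{G_\beta}(n\kappa_1)\otimes\cdots\otimes L_{G_\beta}(n\kappa_c)\bigr)^{\otimes p'}
\]
for some $G_\beta$-dominant $\kappa_i\in W\lambda_i$. Their restrictions to $\la{s}$ are balanced. The connected centre of $G_\beta$ acts on this space by a single character, linear in $n$, which must be $n\beta$. This proves (iii).

Let $\overline Y$ be the closure of $Y$. The map $G\times_{\cP}\overline Y\to X^{p'}$ is proper and birational with normal target, so it identifies the sections of $\cL^n$. By Frobenius reciprocity,
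\begin{equation}\label{eqn:frob}
\Hom_G(L(\nu),V_n^{\otimes p'})=\Hom_{\cP}(L(\nu),H^0(\overline Y,\cL^n)).
\end{equation}
Grade all modules by the pairing of weights with $\beta$. We claim that $H^0(\overline Y,\cL^n)$ lives in degrees $\geq n\|\beta\|^2$, and that its part of degree $n\|\beta\|^2$ restricts isomorphically to $H^0(X_0,\cL^n)$.

The restriction $V_n^{\otimes p'}\to H^0(X_0,\cL^n)$ is onto, because on each tensor factor it is a non-zero map to an irreducible module. Let $f\in H^0(\overline Y,\cL^n)$ have degree $k$, and let $x\in Y$ have limit $x_0$. Choose a section $f_0$ of degree $n\|\beta\|^2$ with $f_0(x_0)\neq0$. Then
\[
(f/f_0)(\tau(z)x)=z^{\,\epsilon(n\|\beta\|^2-k)}(f/f_0)(x)
\]
for a constant $\epsilon>0$, and this tends to $(f/f_0)(x_0)$ as $z\to\infty$. So $f=0$ if $k<n\|\beta\|^2$, and $f$ is determined by $f|_{X_0}$ if $k=n\|\beta\|^2$. The claim follows.

The top degree of $L(\nu)$ is $(\nu,\beta)$, and the top part is $L_{G_\beta}(\nu)$. The nilradical of the Lie algebra of $\cP$ lowers degrees. Thus \eqref{eqn:frob} is zero if $(\nu,\beta)<n\|\beta\|^2$, and equals $\Hom_{G_\beta}(L_{G_\beta}(\nu),H^0(X_0,\cL^n))$ if $(\nu,\beta)=n\|\beta\|^2$. These identifications are induced by restriction, so they commute with $\sigma$. Now \eqref{eqn:trace} gives (i) and (ii).

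For the last assertion, note that
\[
E(n\beta+\mu)-E(n\beta)=\frac{p}{p'}\,n(\beta,\mu)+E(\mu).
\]
The numbers $(\beta,\mu)$ that occur in \eqref{eqn:Jm} are non-negative and have bounded denominators. The function $E$ is bounded below and tends to infinity with $\|\mu\|$. So for large $n$, terms of exponent $\leq B$ come only from $\mu$ with $(\beta,\mu)=0$ and $E(\mu)\leq B$. By (ii), these may be taken in a fixed finite set of dominant weights of $\la{s}$, on which $E=E_{\la{s}}$.

Conversely, if $\mu$ is in this set, $m_n^{\la{s}}(\mu)\neq0$ and $n$ is large, then $n\beta+\mu\in P^+$ by (iii). Finally,
\[
q^{-E(n\beta)}t(n\beta+\mu)=t_{\la{s}}(\mu)\prod_{(\alpha,\beta)>0}(1-q^{(n\beta+\mu+\delta,\alpha)}),
\]
and the exponents in the product tend to infinity with $n$.
\end{proof}

\subsection{Order of growth}
The coefficients $m_n(\nu)$ are traces, so we must first exclude total cancellation.

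\begin{lem}\label{lem:nonzero}
If the colours are balanced, there is a $\mu\in D$ such that $k_n(\mu)\neq0$ for infinitely many $n$.
\end{lem}

\begin{proof}
The ring $\bigoplus_nV_n^{\otimes p'}$ is the coordinate ring of a cone over a flag variety, so it has rational singularities \cite{KemRam}. By Boutot's theorem \cite{Bou}, so does its ring of $G$-invariants $S$. Since the colours are balanced, $S$ has dimension $s\geq1$. A positively graded ring of positive dimension with rational singularities is Cohen--Macaulay, and its Hilbert series has negative degree as a rational function \cite{Fle}, \cite{Wat}.

Choose a homogeneous system of parameters of $S$ consisting of $\sigma$-invariants of a common degree $k$, and let $\overline S$ be the quotient by them. The Hilbert series of $S$ is that of $\overline S$ divided by $(1-z^k)^s$, so $\overline S$ lives in degrees $<ks$. Since $S$ is free over the parameters, \eqref{eqn:trace} gives
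\[
\sum_{n\geq0}m_n(0)z^n=\frac{\sum_n\tr(\sigma\,|\,\overline S_n)z^n}{(1-z^k)^s}.
\]
This rational function has constant term $1$ and negative degree, so it is not a polynomial. Hence $m_n(0)\neq0$ infinitely often. Only finitely many $\mu$ have $\delta+p'\mu\in W\delta$, so \eqref{eqn:mk} finishes the proof.
\end{proof}

The next result does not assume \eqref{eqn:closed}. Highest weight modules take the place of the subgroup $M$.

\begin{prop}\label{prop:growth}
Suppose that the colours are balanced. There are integers $d\geq0$ and $e\geq1$, with $e\bar\lambda\in Q$, such that each $k_n(\mu)$ is eventually a polynomial in $n$ of degree $\leq d$ on each residue class modulo $e$. On the zero class, $k_n(0)$ has degree exactly $d$.
\end{prop}

\begin{proof}
For $\mu\in D$, let $\LL_\mu$ be the simple $\la{g}$-module of highest weight $\xi+\mu-\delta$. The weight $\xi+\mu$ is regular and is dominant for its integral root system $\Phi(p')$. Hence $\ch\LL_\mu=\Alt'(\xi+\mu)/\Alt(\delta)$ by \cite[Ch.\ 2]{Jan1}. By \eqref{eqn:kdef}, the composition factors of $V_n\otimes\LL_0$ are the $\LL_\mu$, with multiplicities $k_n(\mu)$. They lie in different blocks of category $\mathcal{O}$, in which simple modules have no self-extensions. So $V_n\otimes\LL_0$ is semisimple, and
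\[
k_n(\mu)=\dim\Hom_{\la{g}}(\LL_\mu,V_n\otimes\LL_0)=\dim(V_n\otimes\cH_\mu)^G,
\]
where $\cH_\mu$ is the space of $\operatorname{ad}\la{g}$-finite linear maps $\LL_\mu\to\LL_0$.

The Harish-Chandra bimodule $\cH_\mu$ is finitely generated as a left $U(\la{g})$-module \cite[Ch.\ 6]{Jan2}, and it is killed on the left by $I=\operatorname{Ann}\LL_0$. Let $A=\gr(U(\la{g})/I)$. This is a finitely generated commutative $G$-algebra. We have $A^G=\CC$, since the centre of $U(\la{g})$ acts on $\LL_0$ by scalars. Filter $\cH_\mu$ using a finite-dimensional $G$-stable generating subspace. Then $\gr\cH_\mu$ is a finitely generated equivariant $A$-module, isomorphic to $\cH_\mu$ as a $G$-module.

By Hilbert's finiteness theorem, $S'=(R\otimes A)^G$ is a finitely generated algebra and $(R\otimes\gr\cH_\mu)^G$ is a finitely generated $S'$-module. Grade both by $n$. Then $S'_0=\CC$, and the module has Hilbert function $k_n(\mu)$. By Lemma \ref{lem:nonzero}, $S'$ has Krull dimension $d+1\geq1$.

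Let $e$ be a common multiple of $|P/Q|$ and the degrees of a set of generators of $S'$. The Hilbert--Serre theorem gives the first assertion. It also shows that $\dim S'_n$ has degree exactly $d$ on the zero class. Finally, $U(\la{g})/I$ embeds in $\cH_0$, so $k_n(0)\geq\dim S'_n$.
\end{proof}

\subsection{Leading coefficients}\label{sec:leading}
In this subsection, assume \eqref{eqn:closed} and $R^M\neq\CC$. The second condition holds for balanced colours. Indeed, $\Hom_M(U_\mu,R)$ is a finitely generated $R^M$-module, and it is infinite-dimensional for some $\mu$ by Lemma \ref{lem:nonzero} and \eqref{eqn:branch}.

Consider the quotient map $X^{ss}\to X/\!\!/M$. Since $X$ is smooth, Luna's slice theorem \cite{Lun} shows that the fibres over a dense open set are all isomorphic to
\[
M\times_HN.
\]
Here $H$ is the reductive stabilizer of a point in the closed orbit of the fibre, and $N$ is an $H$-module with $\CC[N]^H=\CC$. Line bundles on $N$ are trivial and units on $N$ are constant. So $\cL$ restricts to such a fibre as $M\times_H(N\times\chi)$, for a character $\chi$ of $H$. We define $(H,N,\chi)$ using a fibre over a point outside a countable union of proper closed subsets, specified in the next proof. Note that $Z\subseteq H$ and that $Z$ acts trivially on $N$.

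\begin{prop}\label{prop:leading}
The character $\chi$ has finite order $e_0$. Let $d=\dim X/\!\!/M$. There is a constant $C>0$ such that, for every finite-dimensional $M$-module $U$, the number
\[
\varrho_n(U)=\dim\Hom_H(U,\CC[N]\otimes\chi^n)
\]
is finite and
\[
\dim\Hom_M(U,V_n)=Cn^d\bigl(\varrho_n(U)+o(1)\bigr).
\]
If $\varrho_n(U)=0$, then $\Hom_M(U,V_n)=0$.
\end{prop}

\begin{proof}
Put $S=R^M$ and choose $0\neq f\in S_k$ with $k>0$. The locus $X_f$ where $f\neq0$ is affine, and $\Hom_M(U,H^0(X_f,\cL^n))$ is a finitely generated module over $\CC[X_f]^M$. Taking invariants is exact. So the fibre of this module at a point of the quotient is $\Hom_M(U,H^0(F,\cL^n))$, where $F$ is the fibre of the quotient map. Choose the point so that these countably many modules all have their generic fibre dimension there. By Frobenius reciprocity, their ranks are the numbers $\varrho_n(U)$.

The invariant section $f$ has no zero on $F$, so $\chi^k=1$. The $k$th power of a polynomial on $N$ of weight $\chi^{-n}$ is invariant, hence constant. Thus $\varrho_n(\CC)\neq0$ iff $e_0\mid n$. It follows that the degrees in which $S$ is non-zero generate $e_0\ZZ$.

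As $S$ is a domain, for all large multiples $m$ of $e_0$ we have $S_m\neq0$, and hence $\dim S_{n+m}\geq\dim S_n$. The polynomials making up the Hilbert quasi-polynomial of $S$ on $e_0\ZZ$ therefore share one leading term. So $\dim S_n\sim Cn^d$ for $e_0\mid n$.

Fix $j$, and let $\cC$ be the sum of the spaces $\Hom_M(U,V_n)$ over $n\equiv j\pmod{e_0}$. It is a finitely generated graded $S$-module, torsion-free because $R$ is a domain. Inverting all non-zero homogeneous elements turns $S$ into a Laurent polynomial ring over $\CC(X/\!\!/M)$ in one variable of degree $e_0$. Hence $\cC$ has rank $\varrho_j(U)$.

So there are a graded free submodule $\cC'$ of this rank and a homogeneous $0\neq s\in S$ with $s\,\cC\subseteq\cC'\subseteq\cC$. Comparing Hilbert functions gives the asymptotic formula. If the rank is zero, then $\cC=0$.
\end{proof}

Since $U_0=\operatorname{End}F_0$ contains the trivial module, this $d$ agrees with the one in Proposition \ref{prop:growth}.

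\subsection{The Coxeter number}
Now let $\la{g}$ be simple, with simple roots $\alpha_1,\dots,\alpha_\ell$ and Cartan subalgebra $\la{h}$. Let $K$ be the standard compact form of $G$, and let $x\mapsto x^*$ be the corresponding adjoint on $\la{g}$. We view weights as Hermitian elements of $\la{h}$.

\begin{lem}\label{lem:cyclic}
If $0\neq\lambda\in P^+$, the orbit $K\lambda$ contains an element $x$ whose component in $\la{h}$ is zero and whose component in every simple root space is non-zero.
\end{lem}

\begin{proof}
We use the cyclic element of \cite{Kos}. Let $\alpha_0$ be the lowest root. Up to scale, $\alpha_0,\dots,\alpha_\ell$ satisfy exactly one linear relation, and its coefficients are positive. For $0\neq y_i\in\la{g}_{\alpha_i}$, the bracket $[y_i,y_i^*]$ is a positive multiple of $\alpha_i$. So we may scale the $y_i$ to get $\sum_i[y_i,y_i^*]=0$. Since $[y_i,y_j^*]=0$ for $i\neq j$, the element $y=\sum_iy_i$ commutes with $y^*$.

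Choose a maximal abelian space of Hermitian elements containing $y+y^*$ and $\sqrt{-1}(y-y^*)$. It meets $K\lambda$ in a non-zero Weyl group orbit, which spans it. Hence some $x\in K\lambda$ commutes with $y$ and $y^*$ and has $(x,y^*)\neq0$.

Grade $\la{g}$ by height modulo $h$. The part of degree $0$ is $\la{h}$, and the part of degree $1$ has basis $y_0,\dots,y_\ell$. As $y$ and $y^*$ are homogeneous, they commute with each homogeneous component of $x$. The component of degree $0$ is then killed by all $\alpha_i$, so it vanishes. The component $\sum_ic_iy_i$ of degree $1$ satisfies $\sum_ic_i[y_i,y_i^*]=0$, so all $c_i$ are equal. They are non-zero because $(x,y^*)\neq0$.
\end{proof}

\begin{prop}\label{prop:free}
Let $\lambda_1=\dots=\lambda_c=\lambda\neq0$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\la{g}$ is simply-laced and $a>h$;
\item \eqref{eqn:closed} holds and $c>h$;
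\item $p'\geq h$.
\end{enumerate}
Then $R^M\neq\CC$, $H=Z$, $N=0$ and $d=\dim X-\dim M$.
\end{prop}

\begin{proof}
Identify $X$ with $(K\lambda)^c$. Up to sign, the moment map of $K\cap M$ sends $(x_0,\dots,x_{c-1})$ to the projection of $\sum_sx_s$ to $\la{m}$. A zero of the moment map is semistable, its $M$-orbit is closed in $X^{ss}$, and its stabilizer is the complexification of its stabilizer in $K\cap M$; see \cite{Kir}, \cite{Sja}. Suppose that this stabilizer is $Z$, which acts trivially on $X$. Then the slice theorem shows that all nearby fibres of the quotient map are single orbits $M/Z$. So it suffices to find one such zero.

Take $x$ from Lemma \ref{lem:cyclic}. In case (c) we have $M=T$, and $(x,\dots,x)$ has the required properties.

Put $(k,M_1)=(a,M)$ in case (a), and $(k,M_1)=(c,G)$ in case (b). Let $\zeta$ be a primitive $k$th root of unity, and let $g\in K\cap T$ act on root spaces of height $j$ by $\zeta^j$. In both cases $k>h$, and the Lie algebra $\la{m}_1$ of $M_1$ is the fixed algebra of $\Ad g^c$. Set
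\[
x_s=\Ad(g)^sx,\qquad0\leq s<c.
\]
If a root of $\la{m}_1$ has height $j$, then $\zeta^{jc}=1$, while $\zeta^j\neq1$ because $0<|j|<h$. So $\sum_{s<c}\zeta^{js}=0$. As $x$ has no component in $\la{h}$, the projection of $\sum_sx_s$ to $\la{m}_1$ vanishes.

Let $u\in K\cap M_1$ fix every $x_s$. It commutes with $g^c$, so it fixes $\Ad(g)^sx$ for all $s\in\ZZ$. It therefore fixes the component of $x$ in the $\zeta$-eigenspace of $\Ad g$. Since $k>h$, this eigenspace is the sum of the simple root spaces. By Lemma \ref{lem:cyclic}, the component is a principal nilpotent element. Its centralizer in $G$ is the product of $Z$ and a unipotent group \cite{Kos}, so $u\in Z$. Since $M\subseteq M_1$, we are done.
\end{proof}

\begin{rem}
Take $c=1$ and $p'\geq h$, so that $M=T$. By Propositions \ref{prop:leading} and \ref{prop:free}, for every simple $\la{g}$, every $\lambda\neq0$ and all $\mu,\mu'$ in one coset of $Q$,
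\[
\dim L(n\lambda)_\mu\,/\dim L(n\lambda)_{\mu'}\longrightarrow1\qquad(n\to\infty,\ n\lambda\in\mu+Q).
\]
Thus the relative asymptotic weight multiplicities equal $1$, as conjectured in \cite{Kan-mult}. This case is a direct instance of the principle of \cite{How} and \cite{BriDix}.
\end{rem}

\section{Torus links and characters}\label{sec:main}

Throughout this section $\la{g}$ is simple.

\subsection{Arbitrary colours}
Choose $\beta$, $\la{s}$ and the balanced colours $\kappa_i$ by Proposition \ref{prop:levi}. Let $d$ and $e$ be given by Proposition \ref{prop:growth} for $\la{s}$ and these colours.

By \eqref{eqn:Jk}, each coefficient of $\Delta_{\la{s}}J_{\la{s}}(n)$ is a fixed finite linear combination of the $k_n^{\la{s}}(\mu)$. By \eqref{eqn:Jm}, there are no negative powers of $q$, and the constant term is $m_n^{\la{s}}(0)$. For $e\mid n$, this equals $k_n^{\la{s}}(0)$ by \eqref{eqn:mk}. Together with \eqref{eqn:levi}, this proves our first main theorem.

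\begin{thm}\label{thm:exist}
Let $\la{g}$, $T(a,b)$ and $\lambda_1,\dots,\lambda_c$ be arbitrary. For large $n$, the series $q^{-E(n\beta)}J(n)$ has no negative powers of $q$. On each residue class modulo $e$, each of its coefficients is eventually a polynomial in $n$ of degree at most $d$. On the zero class, the constant term has degree exactly $d$.

In particular, $n^{-d}q^{-E(n\beta)}J(n)$ converges along every residue class modulo $e$, and $\widehat J(n)$ converges along the multiples of $e$.
\end{thm}

Now assume \eqref{eqn:closed}. Let $(H,N,\chi)$, $e_0$ and $C$ be the data of Section \ref{sec:leading} for $\la{s}$ and the colours $\kappa_i$. None of these data depends on $p$.

\begin{thm}\label{thm:formula}
Assume \eqref{eqn:closed}; for instance, let $\la{g}$ be simply-laced or let $p'=1$. For arbitrary colours and every $j$,
\[
\lim_{\substack{n\equiv j\ (\mathrm{mod}\ e_0)\\ n\to\infty}}\frac{q^{-E(n\beta)}J(n)}{Cn^d}
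=\frac1\Delta\sum_{\mu\in D_{\la{s}}}\dim\Hom_H\bigl(U_\mu^{\la{s}},\CC[N]\otimes\chi^j\bigr)\;t_{\la{s}}(p'\mu).
\]
For the links $T(c,cp)$, all of these limits are non-zero, and $\widehat J(n)$ converges along every class modulo $e_0$. If moreover $\la{g}$ is simply-laced and $p\geq2$, the right-hand side equals
\[
\frac{(q)_\infty^{\rk\la{s}}}{\Delta}\;\overline{\ch}\,\bigl(\mathbf{W}_{\la{s}}\otimes\CC[N]\otimes\chi^j\bigr)^H,
\]
where $\CC[N]$ is a commutative vertex algebra in conformal weight $0$. For $j=0$ this space is the vertex algebra $(W(p)_{Q_{\la{s}}}\otimes\CC[N])^H$.
\end{thm}

\begin{proof}
The formula follows from \eqref{eqn:levi}, \eqref{eqn:Jk}, \eqref{eqn:branch} and Proposition \ref{prop:leading}.

Let $p'=1$. By Proposition \ref{prop:leading}, on a given class each $k_n^{\la{s}}(\mu)$ either vanishes identically or is asymptotic to a positive multiple of $n^d$. The second case occurs for some $\mu$, since these numbers are the multiplicities in a non-zero module. Every $t_{\la{s}}(\mu)$ has trailing coefficient $1$, so the lowest terms cannot cancel. Hence the limit is non-zero, and the normalized trailing monomial of $J(n)$ tends to that of the limit.

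The VOA form follows from \eqref{eqn:triplet}, because $t_{\la{s}}$ takes the same value on the highest weights of dual modules. For $j=0$, the centre contained in $H$ removes the summands of $\mathbf{W}_{\la{s}}$ with $\gamma\neq0$.
\end{proof}

\begin{rem}
Colour $T(2,2p)$ with $L(n\lambda)$ and its dual. Then $R^G$ is generated by the pairing, which is non-zero exactly on the open orbit $G/G_\lambda$ of $X$. So $H=G_\lambda$, $N=0$, $\chi=1$, $d=0$ and $C=1$. For simply-laced $\la{g}$ and regular $\lambda$, such as $\lambda=\delta$, we obtain the singlet:
\[
\lim_{n\to\infty}J(n)=\frac{(q)_\infty^{\rk\la{g}}}{\Delta}\;\overline{\ch}\,W^0(p)_Q.
\]

The factor $\CC[N]$ is needed in general. Write $S^m$ for the $\la{sl}_2$ module of dimension $m+1$. For $n\geq k$, the multiplicity of $S^{2k}$ in $S^{2n}\otimes S^n\otimes S^n$ is $k+1$. However, no subgroup of $SL_2$ has a two-dimensional fixed space in $S^2$.
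\end{rem}

\subsection{Number of strands is \texorpdfstring{$a>h$}{a>h}}
In the situation of Proposition \ref{prop:free}, $\chi$ is the character by which $Z$ acts on $V_1$. So $\varrho_n(U_\mu)$ equals $\dim U_\mu$ if $\mu\in nc\lambda+Q$, and is zero otherwise. Insert Proposition \ref{prop:leading} and \eqref{eqn:branch} into \eqref{eqn:Jk}, and compare with \eqref{eqn:Theta}. With $C'=C\dim U_0$, we obtain the following.

\begin{thm}\label{thm:universal}
Let $\la{g}$ be simply-laced and $h<a\leq b$. Colour every component of $T(a,b)$ with $L(n\lambda)$, where $0\neq\lambda\in P^+$. Put $d=\dim X-\dim M$. There is a $C'>0$ such that, for every $\gamma\in\ZZ c\lambda+Q$,
\[
\lim_{\substack{nc\lambda\in\gamma+Q\\ n\to\infty}}\frac{J(n)}{C'n^d}=\frac{\Theta_\gamma}{\Delta},
\qquad\text{and}\qquad
\lim_{\substack{nc\lambda\in Q\\ n\to\infty}}\widehat J(n)=\frac{\Theta_0}{\Delta}.
\]
In particular, for $T(c,cp)$ with any $c>h$ and $p\geq2$, the first limit is
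\[
\frac{(q)_\infty^{\rk\la{g}}}{\prod_{\alpha\in\Phi^+}(1-q^{(\delta,\alpha)})}\;\overline{\ch}\,W(p,\sqrt p\gamma)_Q.
\]
The two limit formulas also hold for every simple $\la{g}$ in cases (b) and (c) of Proposition \ref{prop:free}.
\end{thm}

The formula for $\widehat J$ follows from the first one, because $J(n)$ has no negative powers of $q$ and $\Theta_0$ has constant term $1$. The triplet form is \eqref{eqn:Thetatriplet}.

The hypothesis $a>h$ cannot be weakened to $a\geq h$. For $\la{sl}_r$ and $\lambda=\Lambda_1$, the link $T(r,rp)$ gives the singlet \cite{Kan-links}.

\subsection{Symmetric colours with \texorpdfstring{$a\leq r$}{a<=r}}
Let $\la{g}=\la{sl}_r$ and $\lambda_i=\Lambda_1$ for all $i$. Theorem \ref{thm:universal} covers $a>r$, so let $2\leq a\leq r$. Write $\Delta_k=\prod_{1\leq i<j\leq k}(1-q^{j-i})$ and $\Lambda_r=0$.

By \eqref{eqn:trace} and Pieri's rule, $\psi(s_{(n)}^c)$ involves only Schur functions of partitions of $na$ with at most $a$ parts. Their coefficients do not depend on $r\geq a$. So (i)--(iii) of Proposition \ref{prop:levi} hold with $\beta=\Lambda_a$ and $\la{s}=\la{sl}_a\oplus\la{sl}_{r-a}$, the colours being $\Lambda_1$ on the first summand and $0$ on the second. The second summand contributes the factor $\Delta_{r-a}$ to $\Delta_{\la{s}}J_{\la{s}}(n)$.

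For the first summand, each $\mu^{(j)}$ has $c$ entries and defines an $\la{sl}_c$ module $L_c(\mu^{(j)})$. For a fixed weight $\mu$ and large $n$, formula \eqref{eqn:cauchy} computes the zero weight multiplicity in the tensor product of these modules. So \eqref{eqn:levi} and \eqref{eqn:Jk} give the following.

\begin{thm}\label{thm:sym}
Let $2\leq a\leq r$. For every $i$,
\[
\lim_{\substack{n\equiv i\ (\mathrm{mod}\ p')\\ n\to\infty}}q^{-E(n\Lambda_a)}J(n)
=\frac{\Delta_{r-a}}{\Delta_r}\sum_{\mu\in D\cap(ic\Lambda_1+Q)}\dim\Bigl(\bigotimes_{j=1}^{p'}L_c(\mu^{(j)})\Bigr)_{\!0}\;t(p'\mu),
\]
where $D$, $Q$, $\Lambda_1$ and $t$ on the right refer to $\la{sl}_a$.
\end{thm}

\begin{rem}
For $p'=1$ this is the singlet theorem of \cite{Kan-links}. For $c=1$ and $i=0$, the sum is $(q)_\infty^{a-1}\,\overline{\ch}\,\sW_{\la{sl}_a}(a,b)$. This determines the limit for torus knots in the range $a<r$, which was left conjectural in \cite{Kan-knots}.
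\end{rem}

\subsection{The trailing monomial}
One might hope that $\widehat J(n)$ always converges along every residue class of some modulus, as it does for $T(c,cp)$. This fails even in the setting of Theorem \ref{thm:universal}.

\begin{thm}\label{thm:counter}
Colour both components of $T(22,26)$ with the $\la{sl}_{17}$ module $L(n\Lambda_1)$. As $n\to\infty$ with $n\equiv1\pmod{17}$, the coefficient of $q^2$ in $\widehat J(n)$ tends to infinity.
\end{thm}

\begin{proof}
Here $c=2$, $p'=11$, $p=13$, and $2n=17m+2$ with $m$ even. By \eqref{eqn:mk}, any $\nu$ with $m_n(\nu)\neq0$ is represented by a weakly decreasing vector in $\ZZ^{17}$ with sum $5$ such that
\begin{equation}\label{eqn:res}
\nu+(16,\dots,1,0)\text{ is congruent mod $11$ to a permutation of }(15,\dots,0,-1).
\end{equation}
Up to an additive constant, $22E(\nu)$ equals
\[
f(\nu)=13\sum_i\nu_i^2+4\sum_i(9-i)\nu_i.
\]
On dominant weights, $f$ is increasing for the dominance order. The vectors
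\[
\nu'=(1^{11},(-1)^6),\qquad\nu''=(5,0^{16})
\]
both have $f=485$. We claim that every other solution of \eqref{eqn:res} has $f\geq551=485+3\cdot22$.

Let $\nu^+$ and $\nu^-$ be the partitions formed by the positive entries of $\nu$ and by the absolute values of its negative entries. Then $|\nu^+|=|\nu^-|+5$. Let $\operatorname{ct}$ denote the content of a box, that is, its column number minus its row number. Build $\nu$ one box at a time, and use \eqref{eqn:res} to get
\[
(z-1)z^5\Bigl(\sum_{\square\in\nu^+}z^{\operatorname{ct}(\square)}-\sum_{\square\in\nu^-}z^{5-\operatorname{ct}(\square)}\Bigr)\equiv z^{10}-z^5\pmod{z^{11}-1}.
\]
The bracket has value $5$ at $z=1$, so it is congruent to $1+z+\dots+z^4$. Thus, as a multiset modulo $11$, the contents of $\nu^+$ are $0,1,2,3,4$ together with the numbers $5-\operatorname{ct}(\square)$ for $\square\in\nu^-$.

If $\nu^-$ is empty, this forces $\nu=\nu''$. Otherwise, the residues $0,\dots,5$ all occur in $\nu^+$. Its contents fill the interval $[1-l,\nu_1-1]$, where $l$ is its length. So either $\nu_1\geq6$, or $l\geq12-\nu_1$ and hence $|\nu^+|\geq11$. There are three cases.
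\begin{enumerate}
\item If $\nu_1\geq6$, then $\nu$ dominates $(6,0^{15},-1)$, for which $f=705$.
\item If $\nu_1\geq2$ and $|\nu^+|\geq11$, the $i$th partial sum of $\nu$ is at least $\min(i+1,11,22-i)$. So $\nu$ dominates $(2,1^9,0,(-1)^6)$, for which $f=551$.
\item Let $\nu^+=(1^l)$ with $l\geq11$. If $l=11$, the contents of $\nu^-$ are $0,-1,\dots,-5$ modulo $11$, so $\nu=\nu'$. If $l\geq12$, then $\nu^-$ has at least $7$ boxes in at most $5$ rows, so $\sum\nu_i^2\geq12+11$. As $\nu$ dominates $\nu'$, we get $f\geq13\cdot23+4\cdot66=563$.
\end{enumerate}
This proves the claim.

Let $\epsilon_i$ be the coordinate vectors. In \eqref{eqn:mk}, $\nu'$ comes from $\mu=(m^{17})+\epsilon_{10}+\epsilon_{11}$, through a permutation with $18$ inversions. The vector $\nu''$ comes from $\mu=(m^{17})+\epsilon_6+\epsilon_{17}$, through a permutation with $15$ inversions. In both cases, the six blocks of size two contribute only powers of $x_1x_2$ to \eqref{eqn:cauchy}. Hence $m_n(\nu')=u$ and $m_n(\nu'')=-v$, where
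\[
u=\dim\bigl((S^{m+1})^{\otimes2}\otimes(S^m)^{\otimes3}\bigr)_0,\qquad
v=\dim\bigl((S^m)^{\otimes5}\bigr)_0.
\]
Since $(S^{m+1})^{\otimes2}\cong(S^m)^{\otimes2}\oplus S^{2m+2}$ and $m$ is even, we have $1\leq u-v\leq(m+1)^3$. Zero has the largest multiplicity among the $5m+1$ weights of $(S^m)^{\otimes5}$, so $v\geq(m+1)^5/(5m+1)$.

Finally, $\nu'=2\Lambda_{11}$ and $\nu''=5\Lambda_1$ as weights. Counting the weights of depth at most $2$ in these two modules gives
\[
q^{-E(\nu')}J(n)=u\,(1+q+3q^2)-v\,(1+q+2q^2)+O(q^3).
\]
So the coefficient of $q^2$ in $\widehat J(n)$ is $3+v/(u-v)$, which tends to infinity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987).

\bibitem{BriMil} K. Bringmann and A. Milas, \emph{$\mathcal{W}$-algebras, false theta functions and quantum modular forms, I}, Int. Math. Res. Not. (2015).

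\bibitem{BriDix} M. Brion and J. Dixmier, \emph{Comportement asymptotique des dimensions des covariants}, Bull. Soc. Math. France 119 (1991), 217--230.

\bibitem{FeiTip} B. Feigin and I. Tipunin, \emph{Logarithmic CFTs connected with simple Lie algebras}, arXiv:1002.5047.

\bibitem{Fle} H. Flenner, \emph{Rationale quasihomogene Singularit\"aten}, Arch. Math. 36 (1981).

\bibitem{GarVuo} S. Garoufalidis and T. Vuong, \emph{A stability conjecture for the colored Jones polynomial}, Topology Proc. 49 (2017); arXiv:1310.7143.

\bibitem{Haj} M. Hajij, \emph{The tail of a quantum spin network}, Ramanujan J. 40 (2016).

\bibitem{HikSug} K. Hikami and S. Sugimoto, \emph{Torus links $T_{2s,2t}$ and $(s,t)$-log VOA}, arXiv:2306.03338.

\bibitem{How} R. Howe, \emph{Asymptotics of dimensions of invariants for finite groups}, J. Algebra 122 (1989).

\bibitem{Jan1} J. C. Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. 750, Springer, 1979.

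\bibitem{Jan2} J. C. Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

\bibitem{Kan-knots} S. Kanade, \emph{Coloured $\la{sl}_r$ invariants of torus knots and characters of $\mathcal{W}_r$ algebras}, arXiv:2207.03685.

\bibitem{Kan-links} S. Kanade, \emph{Characters of logarithmic vertex operator algebras and coloured invariants of torus links}, arXiv:2305.17543.

\bibitem{Kan-mult} S. Kanade, \emph{Coloured invariants of torus knots, $\mathcal{W}$ algebras, and relative asymptotic weight multiplicities}, arXiv:2401.15230.

\bibitem{KemRam} G. Kempf and A. Ramanathan, \emph{Multi-cones over Schubert varieties}, Invent. Math. 87 (1987).

\bibitem{Kir} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton Univ. Press, 1984.

\bibitem{Kos} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).

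\bibitem{Lec} C. Lecouvey, \emph{Parabolic Kazhdan--Lusztig polynomials, plethysm and generalized Hall--Littlewood functions for classical types}, arXiv:math/0607038.

\bibitem{Lit} D. E. Littlewood, \emph{Modular representations of symmetric groups}, Proc. Roy. Soc. London Ser. A 209 (1951).

\bibitem{Lun} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem{Mor} H. R. Morton, \emph{The coloured Jones function and Alexander polynomial for torus knots}, Math. Proc. Cambridge Philos. Soc. 117 (1995).

\bibitem{Par} P.-E. Paradan, \emph{Stability property of multiplicities of group representations}, arXiv:1510.05080.

\bibitem{Rai} E. M. Rains, \emph{Images of eigenvalue distributions under power maps}, Probab. Theory Related Fields 125 (2003).

\bibitem{RosJon} M. Rosso and V. Jones, \emph{On the invariants of torus knots derived from quantum groups}, J. Knot Theory Ramifications 2 (1993).

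\bibitem{Rot} M. Roth, \emph{Reduction rules for Littlewood--Richardson coefficients}, Int. Math. Res. Not. (2011).

\bibitem{Sja} R. Sjamaar, \emph{Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. 141 (1995).

\bibitem{Sug} S. Sugimoto, \emph{On the Feigin--Tipunin conjecture}, Selecta Math. 27 (2021), Paper No. 86.

\bibitem{Wat} K.-i. Watanabe, \emph{Rational singularities with $k^*$-action}, in Commutative algebra (Trento, 1981), Dekker, 1983.

\bibitem{Yua} W. Yuasa, \emph{Twist formulas for one-row colored $A_2$ webs and $\la{sl}_3$ tails of $(2,2m)$-torus links}, arXiv:2003.12278.

\end{thebibliography}

\end{document}
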